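# Flexible periodic points in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Shinohara showed that the strong stable curve of a "flexible" periodic point of stable index two can be moved to any isotopic position by a $C^1$-small perturbation. They asked for an extension to higher index and to flags of strong stable manifolds. We give it, under weaker hypotheses. For orbits of large period, domination is the only obstruction to moving the whole flag. We can also lower the index by several units while prescribing the new stable manifold. For $C^1$-generic diffeomorphisms we characterize the homoclinic classes containing orbits to which this applies with arbitrarily small perturbations.

## 1. Introduction

### 1.1 Previous results

Bonatti and Shinohara [BS1] call a periodic orbit of stable index two *$\varepsilon$-flexible* if its stable derivative lies on a suitable path of cocycles of diameter less than $\varepsilon$. One end of the path has a homothety as return map, and the other end has an eigenvalue $1$. They prove two theorems.

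* An $\varepsilon$-perturbation creates the eigenvalue $1$ and puts the strong stable curve in any isotopic position in the torus of orbits.
* For $C^1$-generic diffeomorphisms, flexible orbits occur in every chain recurrence class containing both an index-one orbit and an index-two orbit with non-real stable eigenvalues.

Higher indices and flags are left open in [BS1, §1.4]. The sequels [BS2, BS3] also work with two-dimensional centre-stable bundles.

In arbitrary dimension, Gourmelon [G] showed how to change the derivative along a path while *preserving* the strong invariant manifolds that exist along the whole path. Bochi and Bonatti [BB] described the Lyapunov spectra that short paths can reach.

Gourmelon also announced in [G], without proof, a lemma that prescribes manifolds. As I recall the announcement, it assumes that the path meets a cocycle with eigenvalues of equal moduli. It prescribes a flag, with no isotopy condition, on an annulus properly contained in a fundamental domain. The idea of using equal moduli in place of a homothety is therefore his. I know of no published proof. The results below concern the entire orbit space.

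### 1.2 Definitions

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian $N$-manifold $M$, and let $O$ be a periodic orbit. Put $E=T_OM$ and $A=Df|_E$. A *cocycle* is a linear automorphism $B$ of $E$ covering $f|_O$. Its Lyapunov exponents are $\lambda_1(B)\le\dots\le\lambda_N(B)$, and we set $\lambda_{N+1}=+\infty$.

An invariant splitting $E'\oplus E''$ into nonzero bundles is *$\ell$-dominated of index $\dim E'$* if $|B^\ell u|\le\frac12|B^\ell v|$ for all unit vectors $u\in E'$, $v\in E''$ in the same fibre.

If $\lambda_j(B)<\min(0,\lambda_{j+1}(B))$, let $E^j_B$ be the strong stable bundle of dimension $j$. Let $E^{-j}_B=E^j_{B^{-1}}$ denote the strong unstable bundles. Let $S(B)$ be the set of nonzero integers $\alpha$ for which $E_B^\alpha$ exists. Definitions and arguments for negative $\alpha$ are always obtained by reversing time.

For $\alpha\in S(A)$, let $W^\alpha(f)$ be the corresponding invariant manifold of $O$. The orbit spaces
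$$Q^\alpha(f)=(W^\alpha(f)\setminus O)/f,\qquad Q^\alpha(B)=(E^\alpha_B\setminus 0)/B$$
are closed $C^1$ manifolds. We write $\mathrm{Diff}_0$ for the identity component of the group of $C^1$ diffeomorphisms, and $\simeq$ for isotopy.

Fix small local manifolds and the fundamental domains $\Delta^d=W^d_{loc}(f)\setminus f(W^d_{loc}(f))$. The letter $U$ always denotes a sufficiently small neighbourhood of $O$, so the choice of local manifolds is immaterial. An *$\varepsilon$-perturbation in $U$* is a $C^1$ diffeomorphism $g$, equal to $f$ on $O$ and outside $U$, with $\|Dg-Df\|<\varepsilon$ in the exponential charts along $O$.

* $g$ **traps** $\Delta^d$ if the forward $g$-orbit of each point of $\Delta^d$ equals its $f$-orbit up to some time, and stays in $U$ from that time on. For $0<j\le d$, the **position** $\Sigma^j(g)\subset Q^d(f)$ of $W^j(g)$ is then the projection of $\Delta^d\cap W^j(g)$.
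* $g$ **keeps** $W^d$ if it traps $\Delta^d$, if $\Delta^d\subset W^d(g)$, and if the identity of $\Delta^d$ induces a diffeomorphism $\Phi^d_g:Q^d(f)\to Q^d(g)$. We call $\Phi_g^d$ the **transition map**. In this case $\Sigma^j(g)=(\Phi^d_g)^{-1}(Q^j(g))$.

### 1.3 Results

**Theorem A (flexibility or rigidity).** *Let $O$ be hyperbolic of stable index $d\ge2$, with $\|A^{\pm1}\|\le K$.*

**(a)** *For every $\varepsilon>0$ there is $\ell=\ell(N,K,\varepsilon)$ with the following property. Suppose $O$ has period at least $\ell$ and no $\ell$-dominated splitting of index less than $d$. Then for every $\phi\in\mathrm{Diff}_0(Q^d(f))$ and every $U$ there is an $\varepsilon$-perturbation $g$ in $U$ such that*
$$\Sigma^j(g)=\phi(Q^j(f))\quad\text{for all positive } j\in S(A).$$
*Moreover $g=f$ near $O$, and $g$ keeps the stable manifold, the unstable manifold and all strong unstable manifolds.*

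*If there is also no $\ell$-dominated splitting of index greater than $d$, the strong unstable flag can instead be moved at the same time, by an arbitrary element of $\mathrm{Diff}_0$ of the unstable orbit space.*

**(b)** *For every $\ell$ there is $\varepsilon_0=\varepsilon_0(K,\ell)>0$ with the following property. Suppose $O$ has an $\ell$-dominated splitting of index $j<d$. Then for every neighbourhood $V$ of $Q^j(f)$ in $Q^d(f)$ there is $U$ such that $\Sigma^j(g)\subset V$ for every $\varepsilon_0$-perturbation $g$ in $U$ for which this position is defined.*

Part (a) is new even on surfaces, since it assumes neither a homothety nor a weak eigenvalue. It also needs no bound on the angle between the stable and unstable bundles. This removes the difficulty raised in [BS1, §1.2].

An *$\varepsilon$-path* is a continuous path of cocycles $(A_t)_{t\in[-1,1]}$ with $A_0=A$ and $\|A_t-A\|<\varepsilon$. For such a path put
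$$S=\bigcap_{t}S(A_t),\qquad S_+=\bigcap_{t\ge0}S(A_t).$$
The next theorem prescribes the entire transition map. It does not require $O$ to be hyperbolic.

**Theorem B (transition maps).** *Take an $\varepsilon$-path and a set $I\subset S$ such that $A_{-1}$ has a single Lyapunov exponent on $E^\alpha_{A_{-1}}$ for each $\alpha\in I$. There are a $C^1$ chart along $O$, tangent to the identity, and diffeomorphisms $\Theta^\alpha:Q^\alpha(f)\to Q^\alpha(A_1)$, $\alpha\in I$, such that:*

1. *$\Theta^\alpha(Q^\beta(f))=Q^\beta(A_1)$ whenever $\beta\in S_+$ lies between $0$ and $\alpha$.*
2. *For all $\phi^\alpha\in\mathrm{Diff}_0(Q^\alpha(f))$ and every $U$, some $\varepsilon$-perturbation $g$ in $U$ equals $A_1$ near $O$ in the chart, keeps $W^\beta$ for all $\beta\in S$, and satisfies*
$$\Phi^\alpha_g=\Theta^\alpha\circ(\phi^\alpha)^{-1}\qquad(\alpha\in I).$$

The case $I=\emptyset$ is Gourmelon's lemma.

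**Definition.** Let $O$ be hyperbolic of stable index $d$, and let $1\le k<d$. Call $O$ *$(\varepsilon,k)$-flexible* if there is an $\varepsilon$-path with $\lambda_d(A_t)\le0<\lambda_{d+1}(A_t)$ for all $t$, and
$$\lambda_1(A_{-1})=\lambda_d(A_{-1}),\qquad \lambda_k(A_1)<0=\lambda_{k+1}(A_1).$$

**Theorem C (change of index).** *Let $O$ be $(\varepsilon,k)$-flexible. There is a flag of submanifolds $\Sigma_*^j\subset Q^d(f)$, indexed by the positive $j\in S(A_1)$, with $\Sigma^j_*=Q^j(f)$ for $j\in S_+$, such that the following holds. For every $\phi\in\mathrm{Diff}_0(Q^d(f))$ and every $U$ there are $\varepsilon$-perturbations $g_0,g_1$ in $U$ with these properties.*

1. *$Dg_0|_E=A_1$, and every point of $\Delta^d$ converges to $O$ under $g_0$. If $O$ is a sink of $f$, so does every point of its basin.*
2. *$O$ is hyperbolic of stable index $k$ for $g_1$.*
3. *Both maps trap $\Delta^d$, and keep $W^{d-N}$ if $d<N$. For each positive $j\in S(A_1)$, every orbit in $W^j(g_i)\setminus O$ meets $\Delta^d$, and $\Sigma^j(g_i)=\phi(\Sigma^j_*)$.*

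A point that is $\varepsilon$-flexible in the sense of [BS1] is $(\varepsilon,1)$-flexible with $1\in S_+$. By isotopy extension, Theorem 1 of [BS1] is thus a special case of Theorem C with $N=d=2$.

**Theorem D (abundance).** *For $C^1$-generic $f$, let $p$ be a periodic orbit of stable index $d$ with nontrivial homoclinic class $H$, and let $1\le k<d$. The following are equivalent.*

1. *For every $\varepsilon>0$, some $(\varepsilon,k)$-flexible orbit is homoclinically related to $p$.*
2. *$H$ has no dominated splitting of index less than $d$, and $\sup_q(\lambda_{k+1}(q)+\dots+\lambda_d(q))\ge0$, where $q$ runs over the periodic orbits in $H$.*

*In that case the flexible orbits can be chosen arbitrarily Hausdorff-close to $H$ and with $\{1,\dots,k\}\subset S_+$.*

The inequality holds whenever $H$ contains an orbit of index at most $k$. For $d=2$, non-real stable eigenvalues exclude domination of index one. So the hypotheses of [BS1, Theorem 2] imply condition 2. Our flexible orbits need not be flexible in the narrower sense of [BS1], but Theorem C gives them the same control of invariant manifolds.

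Section 6 gives a criterion for ejecting an orbit from its chain recurrence class. It also shows that the restriction to $\mathrm{Diff}_0$ is necessary for orientation-preserving sinks in dimensions two and three.

The proofs use two known ideas. Nesting rescaled perturbations is the method of [G]. Spreading a diffeomorphism of the orbit space over many fundamental domains comes from [BD, BCVW, BS1]. Transition maps are a form of the Mather invariant used in [BCVW].

## 2. Connections between cocycles

Write $\mathbb B_r=\{x\in E:|x|\le r\}$. Fix a smooth function $\rho:E\to[0,1]$ equal to $1$ on $\mathbb B_{1/2}$ and to $0$ outside $\mathbb B_1$. For $s>0$, the homothety $h_s(x)=sx$ commutes with all cocycles. It induces an element $h_s$ of each $\mathrm{Diff}_0(Q^\alpha(B))$.

A *model* is a bi-Lipschitz $C^1$ diffeomorphism $g$ of $E$ that covers $f|_O$ and preserves the zero section. A *stable leaf* of $g$ is a properly embedded invariant $C^1$ submanifold $W\supset0$ such that, for some $c\ge 1$ and all $x\in W\setminus0$,
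$$|g^mx|\le c|x|\ \ (m\ge0),\qquad g^mx\to0\ \text{ and }\ |g^{-m}x|\to\infty\ \ (m\to+\infty).\tag{1}$$
Unstable leaves are stable leaves of $g^{-1}$.

**Lemma 1.** *For each cocycle $B$ there is $\delta(B)>0$ with the following property. Any $C^1$ map $g$ covering $f|_O$, preserving $0$ and satisfying $\sup\|Dg-B\|<\delta(B)$ is a model. If also $g(E^\alpha_B)\subset E^\alpha_B$, then $E_B^\alpha$ is a leaf of $g$, with exponential contraction estimates depending only on $B$.*

*Proof.* A Lipschitz-small $C^1$ perturbation of a linear isomorphism is a diffeomorphism. This applies both to $E$ and to $E^\alpha_B$. For $\alpha>0$, a norm on $E^\alpha_B$ that is strictly contracted by $B$ is still strictly contracted by $g$. ∎

A *connection* $g:B\to C$ is a model equal to $B$ near infinity and to $C$ near $0$. It *carries* $\alpha$ if it has a leaf $W$ equal to $E^\alpha_B$ near infinity and to $E^\alpha_C$ near $0$.

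In that case each $g$-orbit in $W\setminus0$ agrees with one $B$-orbit near infinity and with one $C$-orbit near $0$. Both correspondences are bijective, so they define a bijection
$$\Phi^\alpha_g:Q^\alpha(B)\to Q^\alpha(C).$$
This map and its inverse are locally given by iterates of $g$, so it is a $C^1$ diffeomorphism. The maps for nested bundles are restrictions of one another. We often omit the superscript.

For $\alpha>0$, the map $\Phi_g$ is induced by
$$C^{-m}\circ g^{2m}\circ B^{-m},\tag{2}$$
which on each compact subset of $E^\alpha_B\setminus0$ is independent of $m$ for large $m$.

We also allow the outer end $B$ to be a nonlinear model with specified linear leaves $E_B^\alpha$. These definitions and the next lemma are unchanged in that case.

**Lemma 2 (gluing).** *Let $u:B\to C$ and $v:C\to C'$ be connections. For all small $s>0$ there is a connection $u\#_sv:B\to C'$, equal to $u$ outside a ball of radius $O(s)$, each of whose derivatives is a derivative of $u$ or of $v$. It carries every index carried by both, with*
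$$\Phi_{u\#_sv}=h_s\Phi_vh_s^{-1}\Phi_u\simeq\Phi_v\Phi_u.\tag{3}$$

*Proof.* Let $v_s=h_svh_s^{-1}$, and fix a positive index carried by $u$ and $v$. Choose $r,R$ so that $u$ and its leaf are linear on $\mathbb B_r$, while $v$ and its leaf are linear on $\{|x|\ge R\}$. Define $(g,W)$ to be $u$ and its leaf on $\{|x|\ge sR\}$, and $v_s$ and its leaf on $\mathbb B_r$. The definitions agree on the overlap. Since $g=u\circ C^{-1}\circ v_s$, it is a diffeomorphism.

Let $\Lambda\ge1$ be a common bi-Lipschitz constant for $u$ and $v$, and let $c$ be a common constant in (1). Put $a=\sqrt{rsR}$, and take $s$ so small that $r/a=a/(sR)>c\Lambda^2$. Any point lies, together with its image and preimage, in one of the two regions. Hence $W$ is invariant.

The forward $v_s$-orbit of a point of $W\cap\mathbb B_a$ stays in $\mathbb B_r$. The backward $u$-orbit of a point of $W\cap\{|x|\ge a/\Lambda\}$ stays outside $\mathbb B_{sR}$. Both are therefore half-orbits of $g$.

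Following $u$ forward or $v_s$ backward, we see that every $g$-orbit in $W\setminus0$ contains a point $y$ with $a/\Lambda\le|y|\le a$. Its past is the $u$-past of $y$, and its future is the $v_s$-future of $y$. This gives (1). Finally, the $u$-future and the $v_s$-past of $y$ both lie on the $C$-orbit of $y$. This gives (3). ∎

**Lemma 3 (nearby cocycles).** *Fix a cocycle $B$ and $\delta>0$. For every $C$ close enough to $B$ there are connections $g:B\to C$ and $\bar g:C\to B$ that carry all of $S(B)$, have derivatives $\delta$-close to $B$, and satisfy $\Phi_{\bar g}\Phi_g\simeq\mathrm{id}$.*

*Proof.* Let $\Pi_\nu(B)$ be the projections of the Lyapunov splitting of $B$, and let $\Pi_\nu(C)$ be the spectral projections that continue them. The map $L=\sum_\nu\Pi_\nu(C)\Pi_\nu(B)$ is continuous in $C$ and is the identity for $C=B$. It sends $E^\alpha_B$ to $E^\alpha_C$. So $\tilde C=L^{-1}CL$ preserves every $E_B^\alpha$. Put
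$$T(x)=x+\rho(x)(Lx-x),\qquad G(x)=Bx+\rho(x)(\tilde Cx-Bx),\qquad g=TGT^{-1}.$$
Define $\bar T,\bar G,\bar g$ in the same way, with $1-\rho$ in place of $\rho$.

As $C\to B$, the derivatives of $T,\bar T$ tend uniformly to the identity, and those of $G,\bar G$ tend uniformly to $B$. By Lemma 1, $g$ and $\bar g$ are connections with leaves $T(E^\alpha_B)$ and $\bar T(E^\alpha_B)$.

We have $\Phi_g=L\Phi_G$ and $\Phi_{\bar g}=\Phi_{\bar G}L^{-1}$. By (2), the composite is induced on a compact fundamental domain by
$$B^{-m}\bar G^{2m}\tilde C^{-2m}G^{2m}B^{-m}.$$
By Lemma 1, a single $m$ works for all $C$ in a small ball around $B$. The composite is thus continuous on this ball, and it is the identity at the centre. ∎

**Lemma 4 (small transition maps).** *Fix a cocycle $B$, an index $\alpha\in S(B)$ and $\delta>0$. Every $\psi$ close enough to the identity in $\mathrm{Diff}_0(Q^\alpha(B))$ equals $\Phi^\alpha_g$ for a connection $g:B\to B$ with $\sup\|Dg-B\|<\delta$. This connection carries every $\beta\in S(B)$ not strictly between $0$ and $\alpha$. If $\alpha\beta<0$, then $\Phi_g^\beta=\mathrm{id}$.*

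*Proof.* Let $\alpha>0$ and $X=E^\alpha_B\setminus0$. Lift $\psi$ to a diffeomorphism $\tilde\psi$ of $X$ commuting with $B$, chosen so that $\tilde\psi\to\mathrm{id}$ in $C^1$ on compact sets as $\psi\to\mathrm{id}$. Put
$$J(x)=x+\rho(x)(\tilde\psi(x)-x).$$
For $\psi$ near the identity, $J$ is a proper local diffeomorphism of $X$, hence a covering. Points of large norm have exactly one preimage, and every component of $X$ contains such points. So $J$ is a diffeomorphism.

Let $G=JBJ^{-1}$. The map $J$ commutes with $B$ near $0$ and near infinity. Hence $G=B$ outside a fixed compact subset of $X$, and $G-B\to0$ in $C^1$ as $\psi\to\mathrm{id}$. The $G$-orbit $J(B^mx)$ equals $B^mx$ in the far past and $B^m\tilde\psi(x)$ in the far future. So its transition map is $\psi$.

Let $E'$ be the invariant complement of $E^\alpha_B$. Set $G(0)=0$ and
$$g(x+y)=B(x+y)+\rho(y)\,(G(x)-Bx),\qquad x\in E^\alpha_B,\ y\in E'.$$
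This map preserves $E_B^\beta$ for $\beta\ge\alpha$. It equals $B$ near infinity and near $E'$, which contains all the unstable bundles. Lemma 1 completes the proof. ∎

Gluing many connections from Lemma 4 does not simply compose their transition maps, because of the factors $h_s$ in (3). The next lemma removes this obstacle.

**Lemma 5.** *Suppose $B$ has a single exponent on $E^\alpha_B$ for each $\alpha\in I$. There are cocycles $C$ arbitrarily close to $B$ such that, for some $\sigma\in(0,1)$, the map $h_\sigma$ is the identity of $Q^\alpha(C)$ for all $\alpha\in I$.*

*Proof.* Let $P$ be the return map on one fibre. By the rational canonical form, its restriction to $E^\alpha_B$ is conjugate to a positive multiple of a direct sum of companion matrices. These belong to real monic polynomials with all roots on the unit circle.

Each such polynomial is a limit of real monic polynomials whose roots are distinct roots of unity. To see this, move the non-real roots in conjugate pairs. Split a multiple root $\pm1$ into conjugate pairs, leaving one copy if its multiplicity is odd. The resulting companion matrices have finite order.

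So $P$ can be approximated by a map $P'$ that is unchanged on the other Lyapunov spaces, and that on each $E_B^\alpha$, $\alpha\in I$, is $e^{a_\alpha}$ times a map of finite order, with $a_\alpha\in\mathbb Q\setminus\{0\}$. Compose the last map of the cocycle with $P'P^{-1}$ to obtain a cocycle $C$ with return map $P'$.

For a suitable positive integer $m$, the map $e^{-m}\mathrm{Id}$ is then an integer power of $C$ on each $E_C^\alpha$, $\alpha\in I$. Take $\sigma=e^{-m}$. ∎

## 3. Proof of Theorem B

Choose $\varepsilon'$ with $\max_t\|A_t-A\|<\varepsilon'<\varepsilon$. Call a connection *good* if it carries $S$ and satisfies $\sup\|Dg-A\|<\varepsilon'$. Gluing preserves goodness.

Extend the path at $t=-1$ by a short segment, and reparametrize, so that $C=A_{-1}$ is as in Lemma 5. All indices of $S$ persist along this segment. No element of $S$ lies strictly between $0$ and an element of $I$. So Lemma 4, applied at any $A_t$ with $\alpha\in I$ and small $\delta$, gives good connections.

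**Step 1: moving along the path.** Write $t\sim t'$ if there are good connections $A_t\to A_{t'}$ and $A_{t'}\to A_t$ whose transition maps are mutually inverse up to isotopy. This is an equivalence relation by Lemma 2. Its classes are open by Lemma 3, so there is only one class. We obtain good connections
$$u_0:A\to C,\qquad \bar u_0:C\to A,\qquad \Phi_{\bar u_0}\Phi_{u_0}\simeq\mathrm{id}.$$
The same argument on $[0,1]$ gives a good connection $v:A\to A_1$ that carries $S_+$.

**Step 2: arbitrary transition maps at $C$.** Consider the tuples $(\Phi_g^\alpha)_{\alpha\in I}$ of good connections $g:C\to C$. Taking $s$ in (3) to be a large power of $\sigma$ shows that they form a semigroup. By Lemma 4, this semigroup contains a neighbourhood of the identity in each factor. Hence it contains the connected group $\prod_{\alpha\in I}\mathrm{Diff}_0(Q^\alpha(C))$.

**Step 3: homotheties at $A_1$.** For each $t>0$ there is a good connection $A_1\to A_1$ with transition map $h_t$ for all $\alpha\in I$. Indeed, Lemma 4 realizes $h_{t^{1/m}}$ in each factor for large $m$. Homotheties commute, so by (3) their transition maps compose exactly under gluing.

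**Step 4: linearizing $f$.** Choose a $C^1$ chart along $O$, tangent to the identity, in which each $W^\alpha_{loc}(f)$ is an open piece of $E_A^\alpha$ near $0$. To construct it, work in exponential coordinates. Straighten the nested strong stable manifolds one after another. This gives a parametrization $\chi^s$ of the largest one that respects the flag and is tangent to the inclusion. Construct $\chi^u$ likewise, and use the chart
$$x^s+x^c+x^u\mapsto\chi^s(x^s)+x^c+\chi^u(x^u),$$
where $x^c$ is the component with zero exponent.

In this chart $f$ preserves each $E^\alpha_A$ near $0$. For a small $r_0$ and any $r>0$, put
$$F=A+\rho(x/r_0)(f-A),\qquad F_r=A+(1-\rho(x/r))(F-A).$$
As $r_0\to0$, the derivatives of these maps tend to $A$, uniformly in $x$ and $r$. Fix $r_0$ so that Lemma 1 applies and each $F_r:F\to A$ is good. We may assume that the local manifolds lie in $\mathbb B_{r_0/2}$, where $F=f$. This identifies $Q^\alpha(F)$ with $Q^\alpha(f)$.

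The connection $F_r$ carries $S(A)$. By (2), its transition maps $\Xi_r$ are continuous in $r$, hence mutually isotopic. Define
$$\Theta=\Phi_v\,\Xi_1 .$$
Assertion 1 holds because $v$ and $F_1$ carry $S_+$.

**Step 5: assembling the perturbation.** Let $U$ and $\phi=(\phi^\alpha)$ be given. Fix a small $r$, and fix gluings
$$u=F_r\#u_0:F\to C,\qquad w=\bar u_0\#v:C\to A_1.$$
Then $\Phi_w\Phi_u\simeq\Theta$. Therefore
$$\psi=\Phi_w^{-1}\,\Theta\,\phi^{-1}\,\Phi_u^{-1}$$
lies in $\prod_{\alpha\in I}\mathrm{Diff}_0(Q^\alpha(C))$. By Step 2 it is the transition map of a good connection $g_\psi$.

Form $(u\#_{s_1}g_\psi)\#_{s_2}w$, where $s_1$ and $s_2$ are large powers of $\sigma$. By (3), its transition map is
$$h_{s_2}\Phi_w\psi\Phi_u=h_{s_2}\Theta\phi^{-1}.$$
Finally glue on the connection from Step 3 with $t=1/s_2$. We obtain a good connection $\hat g:F\to A_1$ with transition map exactly $\Theta\phi^{-1}$. Taking all gluing scales small, $\hat g$ and its leaves agree with $F$ and its leaves outside $\mathbb B_r$.

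Let $g$ be $\hat g$ on $\mathbb B_r$ and $f$ elsewhere. It is a diffeomorphism, since $F^{-1}\hat g$ is supported in $\mathbb B_r$. For small $r$ it is an $\varepsilon$-perturbation, since $\varepsilon'<\varepsilon$ and the chart is tangent to the identity.

It remains to check trapping. Let $c$ and $\Lambda$ be the constant in (1) and the Lipschitz constant of $F$. We have $\hat g(\mathbb B_r)=F(\mathbb B_r)\subset\mathbb B_{\Lambda r}$. An orbit in a stable leaf that leaves $\mathbb B_r$ therefore lands in $E^\alpha_A\cap\mathbb B_{\Lambda r}$, and follows $F$ until it returns. Thus
$$\text{an orbit in a stable leaf that has entered }\mathbb B_r\text{ stays in }\mathbb B_{c\Lambda r}.\tag{4}$$
For small $r$, this ball lies in $U$, and the backward $F$-orbit of $\overline{\Delta^\alpha}$ misses $\mathbb B_r$. Hence $g$ keeps $W^\alpha$ for each $\alpha\in S$, with the same transition map as $\hat g$. ∎

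We will need to modify this perturbation once more, very near $O$.

**Lemma 6 (changing the core).** *Let $g$ be as constructed above, with linear germ $B$. Let $r'$ be small enough, depending only on $g$ and $U$. Let $G$ be a model that equals $B$ outside $\mathbb B_{r'}$ and maps each $E^\beta_B$ onto itself. Let $g'$ be $G$ on $\mathbb B_{r'}$ and $g$ elsewhere. Then $g'$ traps $\Delta^\alpha$ for all $\alpha\in S$.*

*Suppose in addition that $E_B^\beta\subset E^\alpha_B$ is a leaf of $G$ and equals $E^\beta_{DG(0)}$. Then every orbit of $W^\beta(g')\setminus O$ meets $\Delta^\alpha$, and*
$$\Delta^\alpha\cap W^\beta(g')=\Delta^\alpha\cap W^\beta(g).$$
*If $\beta=\alpha$, then $g'$ keeps $W^\alpha$.*

*Proof.* Choose a fundamental domain $Y$ of $B$, relatively compact in $E^\alpha_B\setminus0$, whose forward orbit lies in a ball inside $U$ on which $g=B$. The $g$-orbits starting in $\Delta^\alpha$ reach $Y$ in bounded time. For small $r'$, these orbit segments are unchanged.

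From $Y$ on, the $g'$-orbits follow $G$ and stay in that ball, by the argument for (4). This gives trapping.

Near $0$, the bundle $E^\beta_B$ is the strong invariant manifold of both $G$ and $B$. So a point of $Y$ lies in $W^\beta(g')$ if and only if it lies in $E^\beta_B$, and the same is true for $g$. Since $E^\beta_B$ is a leaf of $G$, each nonzero $G$-orbit in it agrees near infinity with one $B$-orbit, and so passes exactly once through $Y$. This identification of orbit spaces is locally given by iterates of $G$. The remaining assertions follow. ∎

## 4. Proofs of Theorems A and C

We use the following theorem of Bochi and Bonatti. It is [BB, Theorem 2], in the form for individual orbits and paths given in §4 of that paper.

**(BB1)** *Given $N,K,\varepsilon$, there is $\ell$ with the following property. Let $B$ be a cocycle of period at least $\ell$ with $\|B^{\pm1}\|\le K$. Let $\mu_1\le\dots\le\mu_N$ satisfy*
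$$\mu_1+\dots+\mu_j\ge\lambda_1(B)+\dots+\lambda_j(B)$$
*for all $j$, with equality when $j=N$ or $j$ is the index of an $\ell$-dominated splitting. Then a path of cocycles $\varepsilon$-close to $B$ joins $B$ to a cocycle with exponents $\mu$. Every partial sum $\lambda_1+\dots+\lambda_j$ is nondecreasing along the path. If $B$ is hyperbolic and each $\mu_j$ has the sign of $\lambda_j(B)$, the path can be taken hyperbolic.*

### Proof of Theorem A(a)

Obtain $\mu$ by replacing each stable exponent of $A$ by their mean. Apply (BB1), and use the resulting path for $t\in[-1,0]$, with $A_0=A$. The path is hyperbolic. Its unstable exponents are constant, because the partial sums with $j\ge d$ are constant. Put $A_t=A$ for $t\ge0$.

Then $S_+=S(A)$, and $S$ contains $d$ and all negative elements of $S(A)$. Theorem B with $I=\{d\}$ gives a perturbation that keeps these manifolds and has positions
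$$\phi\,\Theta^{-1}(Q^j(A))=\phi(Q^j(f)).$$
To restore $f$ near $O$, use Lemma 6 with $G=A+\rho(x/r')(F-A)$. Its derivative tends uniformly to $A$ as $r'\to0$, so Lemma 1 verifies the hypotheses.

For the last assertion, average the unstable exponents as well and take $I=\{d,d-N\}$. ∎

### Proof of Theorem A(b)

Write $x=x'+x''$ according to the dominated splitting $E'\oplus E''$. For unit vectors $u\in E'$ and $v\in E''$,
$$K^\ell|u-v|\ge|A^\ell v|-|A^\ell u|\ge\tfrac12K^{-\ell}.$$
So the two projections are bounded in terms of $K$ and $\ell$.

The map $A^\ell$ sends the cone $\mathcal C=\{|x'|\le|x''|\}$ into $\{|x'|\le\frac12|x''|\}$. Choose $\varepsilon_0(K,\ell)$ so that every product of $\ell$ consecutive linear maps, each $2\varepsilon_0$-close to $A$, sends $\mathcal C$ into $\{|x'|\le\frac34|x''|\}$. The standard cone criterion gives:

**(5)** *Every cocycle $B$ that is $2\varepsilon_0$-close to $A$ has $\lambda_j(B)<\lambda_{j+1}(B)$. The bundle of its $j$ smallest exponents meets $\mathcal C$ only in $0$.*

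Work in exponential charts, on a ball around $O$ where $\|Df-A\|<\varepsilon_0$. On this ball, any $\varepsilon_0$-perturbation satisfies
$$g(x)=\Big(\int_0^1Dg(tx)\,dt\Big)x,$$
and the linear map in parentheses is $2\varepsilon_0$-close to $A$. There is $m_0$ such that, if $U$ is small and $g$ traps $\Delta^d$, all orbits from $\Delta^d$ lie in the ball from time $m_0$ on.

Let $x\in\Delta^d\cap W^j(g)$. If $g^m(x)\in\mathcal C$ for some $m\ge m_0$, then $g^{m+i\ell}(x)\in\mathcal C$ for all $i\ge0$. This contradicts (5), because the orbit approaches $O$ tangentially to the strong stable bundle. So $g^m(x)\notin\mathcal C$ for all $m\ge m_0$.

Suppose the theorem fails for an open $V$. Then there are perturbations $g_i$ in neighbourhoods shrinking to $O$, and points $x_i\in\Delta^d\cap W^j(g_i)$ projecting outside $V$. Pass to a limit $x\in\overline{\Delta^d}$, which also projects outside $V$.

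For each fixed $m$, we have $g_i^m(x_i)=f^m(x_i)$ for large $i$. Hence $y_m=f^m(x)$ satisfies $|y_m''|\le|y_m'|$ for $m\ge m_0$. Since $y_m\to0$, it follows that
$$y'_{m+1}=Ay'_m+o(|y'_m|).$$
Thus $\limsup\frac1m\log|y_m|\le\lambda_j(A)$. This means that $x\in W^j(f)$, a contradiction. ∎

### Proof of Theorem C

For small $\eta>0$, the path $e^{-\eta|t|}A_t$ is an $\varepsilon$-path of hyperbolic cocycles of index $d$. It has the same invariant bundles and spectral gaps as $A_t$, and it ends at $B=e^{-\eta}A_1$. Apply Theorem B to it with $I=\{d\}$, and put
$$\Sigma_*^j=\Theta^{-1}(Q^j(B)).$$
Then $\Sigma_*^j=Q^j(f)$ for $j\in S_+$, and the perturbation $g$ has positions $\phi(\Sigma^j_*)$.

Choose continuous radial functions $b_0,b_1:E\to[-1,1]$, smooth away from $0$ and equal to $1$ outside $\mathbb B_1$, such that:

* $b_0>0$ away from $0$, and $b_0(x)=|\log|x||^{-1/2}$ near $0$;
* $b_1=-1$ near $0$.

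Set
$$G_i(x)=e^{-\eta\, b_i(x/r')}A_1x .$$
The function $|x|\,\|Db_i(x)\|$ is bounded and tends to $0$ at the origin. So $G_i$ is $C^1$, with $DG_0(0)=A_1$ and $DG_1(0)=e^\eta A_1$. Moreover $\sup\|DG_i-A_1\|=O(\eta)$, uniformly in $r'$.

We take $\eta$ small from the start, so that Lemma 1 applies at $A_1$, so that $\sup\|DG_i-A\|<\varepsilon$, and so that $e^\eta A_1$ is hyperbolic of index $k$. Since $G_i(x)$ is a positive multiple of $Bx$, the map $G_i$ preserves all $B$-invariant bundles. Those indexed by $S(A_1)$ are leaves. Lemma 6 now gives perturbations $g_0,g_1$ satisfying assertions 2 and 3.

For assertion 1, let $0\ne x\in E^d_B$ and $x_m=G_0^m(x)$. As $G_0$ is bi-Lipschitz, $|x_m|\ge\Lambda^{-m}|x|$ for some $\Lambda$. Hence $b_0(x_m/r')\ge c_1/\sqrt{m+1}$ for some $c_1>0$.

The exponents of $A_1$ on $E^d_B$ are nonpositive, so its powers grow at most polynomially there. Therefore, for some $c_2,c_3>0$,
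$$|x_m|=e^{-\eta\sum_{l<m}b_0(x_l/r')}\,|A_1^mx|\le c_2\,m^d\,e^{-c_3\sqrt m}\longrightarrow0 .$$
Every $g_0$-orbit from $\Delta^d$ eventually follows $G_0$ in $E_B^d$, so it converges to $O$. If $d=N$, the stable leaf of $\hat g$ is all of $E$, and the same holds for every point of the basin. ∎

## 5. Proof of Theorem D

Write $\lambda(q)$ for the vector of exponents of a periodic orbit $q$. Let $\mathcal L$ be the closure of the set of these vectors for $q\subset H$. It is compact. We use the following known facts. Facts (G1)–(G3) hold for $C^1$-generic $f$ and are also recalled in [DGWY].

* **(G1)** All periodic orbits are hyperbolic. Each periodic orbit in $H$ has homoclinic class $H$, and two such orbits of the same index are homoclinically related [BC, ABCDW].
* **(G2)** Some orbit homoclinically related to $p$ has pairwise distinct exponents [ABCDW, Proposition 2.3].
* **(G3)** $\mathcal L$ is convex [ABCDW, Corollary 2].
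* **(BB2)** Let $O_m$ be periodic orbits of $f$ whose periods tend to infinity and whose invariant probabilities converge to that of a periodic orbit $q$. Then there are $g_m\to f$ preserving $O_m$ for which $O_m$ has exponent vector $\lambda(q)$ [BB, Theorem 3].

We also need three observations.

**(O1) Keeping homoclinic relations.** A path of hyperbolic cocycles can be realized by Gourmelon's lemma, that is, by Theorem B with $I=\emptyset$. For small $U$ this preserves a homoclinic relation with any other given orbit. Indeed, the two transverse intersection points can be taken in the fundamental domains, and their half-orbits converging to the other orbit avoid $U$.

**(O2) The Baire argument.** Fix countably many properties of hyperbolic periodic orbits that persist under $C^1$-small perturbations. For generic $f$ and any periodic orbit $q$ of $f$, the following holds. If arbitrarily small perturbations of $f$ have an orbit with one given such property, homoclinically related to the continuation of $q$, then so does $f$.

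To prove this, fix the property, an integer $n$, and a set $V$ from a countable basis of $M$. Consider the diffeomorphisms having a hyperbolic point of period $n$ in $V$ that is related to an orbit with the property. They form an open set. A generic $f$ lies on the boundary of none of these countably many open sets. Now choose $V$ to isolate a point of $q$ among the points of its period.

We use finite conjunctions of the following properties:

* the exponent vector lies in a given open rational box;
* the orbit lies in a given basic open set of the Hausdorff topology;
* the orbit is $(\varepsilon,k)$-flexible with $\{1,\dots,k\}\subset S_+$, for a given rational $\varepsilon$.

The last property is persistent. After identifying nearby tangent spaces isometrically, start both halves of the path with the short segment from the new derivative to the old one.

**(O3) Spreading an orbit over the class.** For each periodic orbit $q\subset H$ there are $g_m\to f$ and orbits $O_m$ of $g_m$, related to the continuation of $q$, with exponent vector $\lambda(q)$ and with $O_m\to H$.

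Indeed, take a nontrivial basic set containing $q$ and Hausdorff-close to $H$. By shadowing, it contains periodic orbits that converge to it in the Hausdorff topology and spend a proportion of time tending to one near $q$. Apply (BB2). The perturbed orbits lie in the isolating neighbourhood, hence in the continuation of the basic set. A diagonal argument gives the claim.

The periods of $O_m$ tend to infinity, and $\ell$-domination passes to limits. So if $H$ has no dominated splitting of index less than $d$, then for each $\ell$ and all large $m$, the orbit $O_m$ has no $\ell$-dominated splitting of such an index.

### Condition 2 implies condition 1

Put $\kappa(\lambda)=\lambda_{k+1}+\dots+\lambda_d$.

**Step 1: some $\lambda^*\in\mathcal L$ has $\lambda^*_{k+1}=\dots=\lambda^*_d=0$.**

We have $\kappa(\lambda(p))<0\le\max_{\mathcal L}\kappa$. By (G3), some $\lambda\in\mathcal L$ has $\kappa(\lambda)=0$. If $\lambda_{k+1}=0$, we are done. Otherwise $\lambda_{k+1}<0<\lambda_d$, and $\lambda_{k+1}+\dots+\lambda_j<0$ for $k<j<d$.

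Choose $q\subset H$ with $\lambda(q)$ close to $\lambda$, and put $a=\kappa(\lambda(q))$. Then $a$ is close to $0$, and
$$\lambda_{k+1}(q)<-|a|,\qquad |a|<\lambda_d(q),\qquad \sum_{i=k+1}^j\lambda_i(q)<-|a|\quad(k<j<d).\tag{6}$$
For $\theta\in(0,1)$, define $\mu$ from $\lambda(q)$ as follows. Multiply the coordinates $k+1,\dots,d$ by $\theta$. Then add $(1-\theta)a$ to coordinate $d$ if $a\ge0$, and to coordinate $k+1$ if $a<0$.

By (6), $\mu$ is nondecreasing and has the same signs as $\lambda(q)$. Its partial sums are at least those of $\lambda(q)$, with equality for $j\le k$ and for $j\ge d$.

Apply (BB1) to the orbits given by (O3), and then apply (O1). This gives arbitrarily small perturbations of $f$ with an orbit of exponent vector $\mu$ related to the continuation of $q$. By (O2), $\mu\in\mathcal L$. Letting $\theta\to0$ and $\lambda(q)\to\lambda$ gives $\lambda^*$.

**Step 2: an orbit of index $d$ with $d-k$ weak exponents.**

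By (G2), we may assume that $p$ has distinct exponents. Let $\eta>0$. For small $t>0$, the vector
$$\nu=(1-t)\lambda^*+t\lambda(p)\in\mathcal L$$
has distinct coordinates and satisfies $-\eta<\nu_{k+1}\le\nu_d<0<\nu_{d+1}$. So some periodic orbit $q\subset H$ has exponents with the same properties. By (G1), it is related to $p$.

**Step 3: flexibility.**

Apply (O3) to this $q$, and let $A$ be the derivative along $O_m$. Let $K$ bound $\|Dg^{\pm1}\|$ for $g$ near $f$. For large $m$, (BB1) gives a hyperbolic path $(A_t)_{t\in[-1,0]}$, $\varepsilon$-close to $A=A_0$, with $\lambda_1(A_{-1})=\lambda_d(A_{-1})$.

Let $V_j$ be the invariant bundle of the $j$ smallest exponents. Let $X$ act on the orthogonal complement of $V_{j-1}$ in $V_j$ as $-\lambda_j(q)$ if $k<j\le d$, and as $0$ otherwise. For $t\in[0,1]$ put
$$A_t=Ae^{tX}.$$
This cocycle preserves the flag $(V_j)$. Its exponents are $(1-t)\lambda_j(q)$ for $k<j\le d$, and the others are unchanged. Also $\|A_t-A\|\le K(e^\eta-1)$, which is less than $\varepsilon$ if $\eta$ was chosen small.

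Thus $O_m$ is $(\varepsilon,k)$-flexible with $\{1,\dots,k\}\subset S_+$. By (O2), $f$ itself has such orbits, related to $p$ and arbitrarily Hausdorff-close to $H$.

### Condition 1 implies condition 2

Suppose $H$ has a dominated splitting of index $j<d$. Then (5) holds with a single $\varepsilon_0$ for all periodic orbits in $H$. For $\varepsilon<\varepsilon_0$, this excludes $\lambda_1(A_{-1})=\lambda_d(A_{-1})$. So there is no such splitting.

Next take $(\varepsilon,k)$-flexible orbits related to $p$, with $\varepsilon\to0$. They differ from $p$ for small $\varepsilon$. Apply (O1) to the hyperbolic paths $e^{-\eta t}A_t$, $t\in[0,1]$, with $\eta$ small. We get arbitrarily small perturbations of $f$ with orbits related to $p$ whose exponent $\lambda_{k+1}$ is arbitrarily close to $0$. By (O2), $f$ has such orbits too. Hence $\max_{\mathcal L}\kappa\ge0$. ∎

## 6. Two complements

The first extends the ejection argument of [BS2] to all dimensions and indices.

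**Corollary E.** *Let $O$ be $(\varepsilon,k)$-flexible. Let $Z\subset Q^d(f)$ be the set of orbits in $W^d(f)\setminus O$ that belong to the chain recurrence class of $O$. Suppose that $\phi(\Sigma_*^k)\cap Z=\emptyset$ for some $\phi\in\mathrm{Diff}_0(Q^d(f))$. Then an $\varepsilon$-perturbation with arbitrarily small support turns $O$ into a hyperbolic orbit of index $k$ that is a chain recurrence class by itself.*

The hypothesis holds, for instance, if $Z$ lies in finitely many disjoint $C^1$-embedded closed balls, since an isotopy shrinks these into the complement of $\Sigma_*^k$.

*Proof.* Let $Y\subset\overline{\Delta^d}$ be the compact preimage of $\phi(\Sigma_*^k)$. Its points converge to $O$ but are not in its class, so they are not chain-attainable from $O$. By Conley theory, there is an open set $V\supset O$ with $f(\overline V)\subset V$ and $V\cap Y=\emptyset$.

Take $g_1$ from Theorem C with $U\subset V$. Then $g_1(\overline V)=f(\overline V)$, so the class of $O$ for $g_1$ is an invariant subset of $V$. Every orbit of $W^k(g_1)\setminus O$ meets $Y$, so this set misses the class. But a chain recurrence class strictly containing a hyperbolic periodic orbit meets its punctured stable manifold. Hence the class is $O$. ∎

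**Proposition F.** *Let $O$ be a sink with $\|A^{\pm1}\|\le K$, and let $\varepsilon<1/(2K)$. Let $g$ be an $\varepsilon$-perturbation in a small $U$ that equals $f$ near $O$ and keeps $W^N$. Identify $Q^N(g)$ with $Q^N(f)$ by their common germ. Then $\Phi_g$ is homotopic to the identity.*

*Proof.* Use the chart and the model $F$ of Section 3, and extend $g$ by $F$ to a model. Its largest compact invariant set is a nested intersection of unions of discs, one in each fibre. It is therefore connected in each fibre. Since $g$ keeps $W^N$, the zero section is isolated in this set, and so equals it. Thus every $g$-orbit in $X=E\setminus0$ runs from infinity to $0$.

Let $T_g=X\times[0,1]/(x,1)\sim(gx,0)$, and define $T_F$ likewise. The projections $\pi_g:T_g\to X/g$ and $\pi_F:T_F\to X/F$ are bundles with fibre $\mathbb R$, hence homotopy equivalences.

The bound on $\varepsilon$ ensures that $g_t=(1-t)F+tg$ does not vanish on $X$. So $J(x,t)=(F^{-1}g_t(x),t)$ defines a map $T_g\to T_F$. It is the identity near both ends, where the two spaces coincide.

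Take sections $s_\infty$ and $s_0$ of $\pi_F$ lying near the respective ends, and regard them also as maps into $T_g$. By definition, $\pi_gs_0\Phi_g=\pi_gs_\infty$. So $s_0\Phi_g$ and $s_\infty$ are homotopic in $T_g$. Composing with $\pi_FJ$ gives the result. ∎

On $\mathbb T^2$ and on $S^2\times S^1$, a diffeomorphism homotopic to the identity is isotopic to it. This is classical for the torus; see [Gl, H] for $S^2\times S^1$. So for sinks with orientation-preserving return map in dimensions two and three, Theorem A(a) gives *exactly* the positions attainable by small perturbations that preserve the germ and keep the stable manifold. In other cases, I do not determine whether positions outside the isotopy class can also be reached.
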